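\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem}
\newtheorem*{introthm}{Theorem \ref{main}}
\newtheorem*{introcor}{Corollary \ref{rank4}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\S{\mathcal{S}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Alt{\mathrm{Alt}}
\def\Sym{\mathrm{Sym}}
\def\PSL{\mathrm{PSL}}
\def\wt{\widetilde}
\def\ov{\overline}

\begin{document}

\title{Acyclic $3$-dimensional complexes of $p$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
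Let $\S_p(G)$ be the poset of nontrivial $p$-subgroups of a finite group $G$.
We show that $O_p(G)\neq 1$ whenever the order complex of $\S_p(G)$ contains an acyclic $G$-invariant subcomplex of dimension at most $3$.
Acyclicity modulo the primes dividing $|G|$ is enough.
This extends a theorem of Piterman, Sadofschi Costa and Viruel for dimension $2$.
The subcomplex need not have the homotopy type of $\S_p(G)$, so the result is not covered by the recent work on Quillen's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ acts by conjugation on the poset $\S_p(G)$ of its nontrivial $p$-subgroups, and hence on the order complex $\K(\S_p(G))$, whose simplices are the chains of that poset.
This complex was introduced by K.S. Brown \cite{Brown}.
D. Quillen \cite{Q} showed that it has the homotopy type of the subposet $\A_p(G)$ of elementary abelian subgroups, and that it is contractible when the largest normal $p$-subgroup $O_p(G)$ is nontrivial.
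The converse of the last statement is Quillen's conjecture.

Most work on the conjecture concerns its rational form, which says that $\wt H_*(\A_p(G);\Q)\neq 0$ if $O_p(G)=1$.
Aschbacher and Kleidman \cite{AK} settled the almost simple groups, and Piterman \cite{Pit21} the groups of $p$-rank at most $4$.
The case of odd $p$ follows from the work of Aschbacher--Smith \cite{AS}, Piterman--Smith \cite{PS} and D\'iaz Ramos \cite{DR}.
Building on Piterman's reduction at $p=2$ \cite{Pit26}, a recent preprint of OpenAI \cite{OAI} gives a proof for all groups and all primes.

All of these results are about the whole complex.
Piterman, Sadofschi Costa and Viruel found that in low dimension a single acyclic invariant piece of it already forces a normal $p$-subgroup.

\begin{known}[{\cite[Theorem 3.2]{PSV}}]
A finite group $G$ has $O_p(G)\neq 1$ provided that some $G$-invariant subcomplex of $\K(\S_p(G))$ is acyclic and of dimension $2$.
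\end{known}

An acyclic subcomplex puts no evident restriction on the homology of the ambient complex, so Quillen's conjecture does not yield this statement.
Its proof rests on the Oliver--Segev classification of fixed point free actions on acyclic $2$-complexes \cite{OS}.
We know of no analogue of that classification in dimension $3$, and of no earlier extension of the theorem beyond dimension $2$.
Our main result, which uses the classification of the finite simple groups, raises the dimension and also weakens the acyclicity hypothesis.

\begin{introthm}
Let $G$ be a finite group and let $X$ be a nonempty $G$-invariant subcomplex of $\K(\S_p(G))$ of dimension at most $3$.
If $X$ is $\F_\ell$-acyclic for every prime $\ell$ dividing $|G|$, then $O_p(G)\neq 1$.
\end{introthm}

There is no restriction on $p$ or on the $p$-rank $m_p(G)$.
When the $p$-rank is small, the theorem applies to all invariant subcomplexes of the Quillen complex at once.

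\begin{introcor}
If $m_p(G)\leq 4$ and $O_p(G)=1$, then no $G$-invariant subcomplex of $\K(\A_p(G))$ is acyclic.
\end{introcor}

The proof uses neither \cite{OS} nor any case of Quillen's conjecture.
An abelian minimal normal subgroup is shown to have an acyclic fixed point set, which permits an induction.
We then show that the fixed point set of each simple component is $\F_2$-acyclic, and that these sets have a common point.

Two of the tools have a history.
Subgroups which normalize no nontrivial $p$-subgroup were brought to bear on Quillen's conjecture by Robinson \cite{Rob}, and were constructed for simple groups in \cite{AK,AS,PS}.
Section \ref{simple} overlaps with those constructions, but we need subgroups of a more restricted shape and so we give proofs.
The vanishing of the top homology of subcomplexes of an acyclic complex is a basic device in \cite{CD,ASe,OS}.
Helly-type arguments were applied to root subgroups by Farb \cite{Farb} and to commuting subgroups by Bridson \cite{Bridson}.

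\section{The results of Smith, Floyd and Helly}

All groups and complexes are finite.
Reduced homology is augmented, so $\wt H_{-1}(\emptyset)\neq0$ and an acyclic complex is nonempty.
An $\F_\ell$-acyclic complex is $\Q$-acyclic.
In particular it is connected and has Euler characteristic $1$.

An element which stabilizes a chain of subgroups normalizes each of its members.
Thus, if $X\subseteq\K(\S_p(G))$ is $G$-invariant and $H\leq G$, then $X^H$ is the full subcomplex of $X$ on the vertices normalized by $H$.

In the next theorem, parts (a) and (b) are due to Smith and Floyd (see \cite[Chapter III]{Bredon}), and part (c) is the Lefschetz fixed point formula.

\begin{theorem}\label{smith}
Let $H$ act simplicially on $X$ and let $\ell$ be a prime.
\begin{enumerate}
\item[(a)] If $H$ is an $\ell$-group, then $\chi(X^H)\equiv\chi(X)\pmod\ell$. If moreover $X$ is $\F_\ell$-acyclic, then so is $X^H$.
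\item[(b)] If $X$ is $\F_\ell$-acyclic, then so is the orbit space $X/H$.
\item[(c)] If $X$ is $\Q$-acyclic and $H$ is cyclic, then $\chi(X^H)=1$.
\end{enumerate}
\end{theorem}

The dimension enters only through the following form of the topological Helly theorem.

\begin{lemma}\label{helly}
Let $F$ be a field and let $X$ be an $F$-acyclic complex of dimension at most $3$.
Let $X_1,\ldots,X_m$ be subcomplexes with intersection $Z$.
Take homology with coefficients in $F$.
\begin{enumerate}
\item[(a)] If $H_2(X_i)=0$ for all $i$, then $H_2(Z)=0$. If in addition $Z$ is $\Q$-acyclic, then $Z$ is $F$-acyclic.
\item[(b)] If every proper nonempty subfamily has $F$-acyclic intersection, then $\wt H_k(Z)=0$ for all $k\geq 4-m$. In particular $Z$ is $F$-acyclic if $m\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X$ has no nonzero $3$-cycles, every subcomplex has zero homology in degrees at least $3$.
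The first claim of (a) follows by induction from the exact sequence
\[H_3(X_1\cup X_2)\to H_2(X_1\cap X_2)\to H_2(X_1)\oplus H_2(X_2).\]
If $Z$ is $\Q$-acyclic, then it is connected and $1=\chi(Z)=1-\dim H_1(Z)$. This gives the second claim.

For (b) it suffices to show that $\wt H_k(Z)\cong \wt H_{k+m-1}(X_1\cup\cdots\cup X_m)$ for all $k$.
This is clear for $m=1$.
If $m\geq2$, then $W=X_1\cup\cdots\cup X_{m-1}$ is acyclic by induction, and $X_m$ is acyclic by hypothesis.
Hence $\wt H_{k+m-1}(W\cup X_m)\cong\wt H_{k+m-2}(W\cap X_m)$.
The last group is $\wt H_k(Z)$, by induction applied to the family of the $X_i\cap X_m$ with $i<m$.
\end{proof}

\section{The simple groups}\label{simple}

In this section $L$ is a nonabelian simple group, identified with its group of inner automorphisms, and $p$ is any prime.

\begin{definition}
A \emph{Robinson subgroup} of $L$ is a nontrivial $p'$-subgroup $R\leq L$ which normalizes no nontrivial $p$-subgroup of $\Aut(L)$, and which is the direct product of a cyclic group and a group of prime power order. Either factor may be trivial.

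A \emph{$p$-system of size $m$} in $L$ is a family of $m$ subgroups which generates $L$, and in which every proper subfamily generates a $p$-group.
\end{definition}

\begin{theorem}\label{cases}
At least one of the following holds.
\begin{enumerate}
\item[(i)] $L$ has a Robinson subgroup of prime power order.
\item[(ii)] $L$ has a Robinson subgroup and a $p$-system of size at least $3$.
\item[(iii)] $L$ has a $p$-system of size at least $5$.
\item[(iv)] $p=2$, $L=\Alt_n$ with $n=2^k\geq16$, and $L$ has a Robinson subgroup.
\item[(v)] $p=2$, $L=\PSL_3(4)$, and $L$ has a $2$-system of size $3$.
\end{enumerate}
\end{theorem}

By the classification, this follows from Lemmas \ref{cross}, \ref{defining}, \ref{alternating} and \ref{sporadic} below.
We regard $B_2(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as the groups $A_1(9)$, ${}^2A_2(3)$ and $A_1(8)$, and we treat ${}^2F_4(2)'$ with the sporadic groups.
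The groups $\Alt_5$, $\Alt_6$ and $\Alt_8$ are treated as groups of Lie type.

Let $L$ be of Lie type over $\F_q$, where $q=r^f$ and $r$ is prime, and let $U$ be a Sylow $r$-subgroup of $L$.
We use four standard facts.
\begin{enumerate}
\item[(L1)] A proper subgroup of $L$ containing $U$ lies in a proper parabolic subgroup (Tits' lemma, \cite[(1.6)]{Seitz}).
\item[(L2)] For each nontrivial $r$-subgroup $S\leq L$ there is a proper parabolic subgroup $M$ with $S\leq O_r(M)$ and $N_L(S)\leq M$ (Borel--Tits, \cite[Theorem 3.1.3]{GLS}).
\item[(L3)] The groups $C_{\Aut(L)}(U)$ and $C_L(O_r(M))$, for $M$ a proper parabolic subgroup, are $r$-groups \cite[Sections 2.6 and 3.1]{GLS}.
\item[(L4)] Let $\alpha\in\Aut(L)\setminus L$ have order $r$. Then either $O_r(C_L(\alpha))\neq1$, or $C_L(\alpha)$ embeds in the inner-diagonal group of one of the following, which we call \emph{standard} (see \cite[Propositions 4.9.1 and 4.9.2]{GLS} and \cite{ASz}).
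\begin{itemize}
\item Field automorphisms: the group of the same type as $L$ over $\F_{q^{1/r}}$.
\item Graph-field automorphisms: the corresponding twisted group with parameter $q^{1/r}$, when $r=2$ and $L$ has type $A_n$ ($n\geq2$), $D_n$ or $E_6$, or when $r=3$ and $L$ has type $D_4$. Also ${}^2B_2(q)$ or ${}^2F_4(q)$, when $r=2$, $f$ is odd and $L$ has type $B_2$ or $F_4$.
\item Graph automorphisms: $C_{\lceil n/2\rceil}(q)$, $B_{n-1}(q)$ or $F_4(q)$, when $r=2$ and $L$ has twisted or untwisted type $A_n$ ($n\geq2$), $D_n$ or $E_6$ respectively. Also $G_2(q)$, when $r=3$ and $L$ has type $D_4$ or ${}^3D_4$.
\end{itemize}
\end{enumerate}

\begin{lemma}\label{cross}
If $L$ is of Lie type in characteristic $r\neq p$, then {\rm(i)} holds.
\end{lemma}

\begin{proof}
Let $P$ be a $p$-subgroup of $\Aut(L)$ normalized by $U$, and put $P_0=P\cap L$.
The group $UP_0$ is solvable, so by (L1) it lies in a proper parabolic subgroup $M$.
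Since $O_r(M)\leq U$, we have $[P_0,O_r(M)]\leq P_0\cap O_r(M)=1$, and (L3) gives $P_0=1$.
Now $[P,U]\leq P\cap L=1$, so $P=1$ by (L3).
Thus $U$ is a Robinson subgroup.
\end{proof}

\begin{lemma}\label{defining}
If $L$ is of Lie type in characteristic $p$, then {\rm(i)}, {\rm(ii)}, {\rm(iii)} or {\rm(v)} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{cross} we may discard $A_2(2)\cong A_1(7)$ and ${}^2A_3(2)\cong B_2(3)$.

Suppose first that $L$ is untwisted of rank $n\geq2$, and that either its root system is simply laced or $L=B_2(2^f)$ with $f\geq2$.
Consider the $n+1$ root subgroups belonging to the simple roots and to the negative of the highest root.
Any $n$ of these roots are linearly independent, so they lie in a positive system and their root subgroups generate a $p$-group.
By the commutator formula, the simple root subgroups generate $U$.
(For $B_2(2^f)$ this is because the pairs $(tu,t^2u)$ span $\F_q^2$ additively when $q>2$.)
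The remaining root subgroup lies in no proper parabolic subgroup containing $U$.
By (L1) we have a $p$-system of size $n+1$.
This gives (v) for $A_2(4)$, and (iii) for the types $A_n$, $D_n$, $E_n$ with $n\geq4$.

For the other groups we use the following criterion.
\emph{A $p'$-subgroup $R\leq L$ which lies in no proper parabolic subgroup and embeds in no standard group normalizes no nontrivial $p$-subgroup $P$ of $\Aut(L)$.}
Indeed, if $R$ normalizes $P$, then $P\cap L=1$ by (L2), so $P$ centralizes $R$.
If $\alpha\in P$ has order $p$, then $R\leq C_L(\alpha)$, which contradicts (L4) and (L2).

Let $p=2$ and let $L$ be $A_2(q)$ with $q\geq8$, $A_3(q)$, or $B_2(q)$ with $q\geq4$.
Take a cyclic Singer subgroup $R$, whose order is respectively
\[(q^2+q+1)/(3,q-1),\qquad (q+1)(q^2+1),\qquad q^2+1.\]
It is irreducible on the natural module, so it lies in no proper parabolic subgroup.
Elements of odd order in the standard groups have order at most $q+\sqrt q+1$, $q^2+1$ and $q+\sqrt{2q}+1$ respectively.
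These bounds are smaller than $|R|$, so (ii) holds.

To each remaining group attach an integer $e$ as follows.
\[
\begin{array}{c|cccccc}
L& A_n\ (n\leq3)& B_n,\,C_n& G_2& F_4& {}^2A_n\ (n\text{ even})& {}^2A_n\ (n\text{ odd})\\
e& n+1&2n&6&8&2n+2&2n\\ \hline
L& {}^2D_n&{}^3D_4&{}^2E_6&{}^2B_2&{}^2G_2&{}^2F_4\\
e&2n&12&18&4&6&12
\end{array}
\]
Suppose there is a prime $\ell$ modulo which $p$ has multiplicative order $fe$.
By the order formulas, $\ell$ divides $|L|$.
The same formulas give the following restrictions on the prime divisors other than $p$ of the relevant subgroups.
\begin{itemize}
\item For a proper parabolic subgroup, or a standard group of graph type, they divide some $q^i-1$ with $i<e$.
\item For a standard group of field type, they divide some $q^{i/p}-1$ with $i\leq e$, or with $i\leq12$ in type $F_4$.
\item The only standard group of graph-field type left is ${}^2F_4(q)$, for $L=F_4(q)$, and there they divide $q^{12}-1$.
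\end{itemize}
None of these numbers is divisible by $\ell$.
So a subgroup of order $\ell$ satisfies the criterion, and (i) holds.

By Zsigmondy's theorem \cite{Zs}, such a prime $\ell$ exists unless $p^{fe}=2^6$, or $fe=2$ and $p+1$ is a power of $2$.
This leaves $A_1(8)$, $C_3(2)$, and $A_1(p)$ with $p\geq 7$ a Mersenne prime.
Let $R$ be a Sylow $3$-subgroup in the first two cases and a Sylow $2$-subgroup in the third.
Then $|R|$ divides the order of no proper parabolic subgroup, and $p\nmid|\Out(L)|$.
By (L2), $R$ is a Robinson subgroup.
\end{proof}

\begin{lemma}\label{cycle}
Let $\ell\neq p$ be an odd prime and let $x\in\Sym_n$ be an $\ell$-cycle normalizing a $p$-subgroup $P$.
Let $O$ be a $P$-orbit with $|O|>1$ which meets the support of $x$.
Then $O$ contains that support, $p=2$, and $|O|=\ell+1$ is a power of $2$.
\end{lemma}

\begin{proof}
If $O^x\neq O$, then $x$ moves all $\ell|O|>\ell$ points of the orbits $O^{x^i}$, which is absurd.
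So $O^x=O$, and $O$ contains the support of $x$.
By Glauberman's lemma \cite[Lemma 3.24]{Isaacs}, the fixed points of $x$ in $O$ form a single nonempty $C_P(x)$-orbit.
Hence $\ell=p^a-p^b$, where $p^a=|O|$.
As $\ell\neq p$, we get $b=0$ and $p^a=\ell+1$, which is even.
\end{proof}

\begin{lemma}\label{alternating}
If $L=\Alt_n$ with $n=7$ or $n\geq9$, then {\rm(i)} or {\rm(iv)} holds.
\end{lemma}

\begin{proof}
Here $\Aut(L)=\Sym_n$.
Suppose that $p$ is odd.
At most one of $n,n-1,n-2$ is divisible by $p$, and at most one is a power of $2$.
So one of them, say $m$, has an odd prime divisor $\ell\neq p$.
Let $R$ be generated by $m/\ell$ disjoint $\ell$-cycles.
By Lemma \ref{cycle}, a $p$-subgroup normalized by $R$ moves at most two points, so it is trivial.

Suppose that $p=2$ and that $n$ has an odd prime divisor $\ell$.
Let $R$ be generated by $n/\ell$ disjoint $\ell$-cycles.
A nontrivial orbit of a $2$-subgroup normalized by $R$ would be a union of supports of these cycles and would have $\ell+1$ points.
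This is impossible, so (i) holds again.

Finally let $p=2$ and $n=2^k\geq16$.
Write $n=\ell+5a$ with $a\geq0$ and $\ell\in\{11,13,17,19\}$.
Let $R$ be generated by one $\ell$-cycle and $a$ cycles of length $5$, all disjoint.
Neither $6$ nor $\ell+1$ is a power of $2$, so $R$ is a Robinson subgroup by Lemma \ref{cycle}.
\end{proof}

\begin{lemma}\label{sporadic}
If $L$ is sporadic or $L={}^2F_4(2)'$, then {\rm(i)} holds.
\end{lemma}

\begin{proof}
Group orders, centralizers and maximal subgroups are taken from \cite{Atlas}, and $p$-ranks from \cite[Section 5.6]{GLS}.
Choose a prime $\ell$ according to the table, and let $Q\leq L$ have order $\ell$.
\[
\begin{array}{r|l@{\qquad}r|l}
\ell&L&\ell&L\\ \hline
7&J_2&29&Ru,\ Fi_{24}'\\
11&M_{11},\ M_{12},\ M_{22},\ HS,\ McL&31&O'N\\
13&Suz,\ Fi_{22},\ {}^2F_4(2)'&37&J_4\\
17&He&47&B\\
19&J_1,\ J_3,\ HN,\ Th&59&M\\
23&M_{23},\ M_{24},\ Co_1,\ Co_2,\ Co_3,\ Fi_{23}&67&Ly
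\end{array}
\]
In every case $Q$ is a Sylow subgroup of $\Aut(L)$ and $C_L(Q)=Q$.
Moreover $C_{\Aut(L)}(Q)=Q$, except for $J_2$ and $McL$, where this centralizer has order $2\ell$.

If $p=\ell$, then $|N_L(Q)|$ divides $\ell(\ell-1)$, and the order of a Sylow $2$-subgroup of $L$ does not.
So a Sylow $2$-subgroup is a Robinson subgroup.

Let $p\neq\ell$, and set aside for the moment the six pairs
\[(L,p)=(J_2,2),\ (McL,2),\ (Co_1,2),\ (Fi_{23},2),\ (Suz,3),\ (Fi_{22},3).\]
Suppose that $P$ is a minimal nontrivial $p$-subgroup of $\Aut(L)$ normalized by $Q$.
Then $P$ is a nontrivial irreducible $\F_pQ$-module.
Hence $P=[P,Q]\leq L$, and its rank is the multiplicative order $d$ of $p$ modulo $\ell$.
But $p^d$ divides $|L|$ only in the following cases, and in each of them $m_p(L)<d$.
\[
\begin{array}{c|ccccccccc}
L&Suz&Fi_{22}&He&Co_2&O'N&B&McL&{}^2F_4(2)'&Fi_{23}\\ \hline
p&2&2&2&2&2&2&3&3&3\\
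d&12&12&8&11&5&23&5&3&11\\
m_p(L)&6&10&6&10&3&<23&4&2&6
\end{array}
\]
So $Q$ is a Robinson subgroup.

We return to the six pairs.
The group $Fi_{23}$ has no outer automorphisms and no $2$-local subgroup of order divisible by $17$, so a subgroup of order $17$ will do.
In the other five cases let $R\leq L$ be elementary abelian of order $s^2$, where $s=7$ for $Co_1$ and $s=5$ otherwise.
Suppose that $P$ is a minimal nontrivial $p$-subgroup of $\Aut(L)$ normalized by $R$.
It is an irreducible $R$-module, so it is centralized by some $x\in R$ of order $s$.

For $J_2$ and $Co_1$ put $C=C_{\Aut(L)}(x)$.
For $Suz$ and $Fi_{22}$, where $p=3$ and so $P\leq L$, put $C=C_L(x)$.
Then $PR\leq C=\langle x\rangle\times K$, where $K$ is $\Alt_5$ or $D_{10}$ for $J_2$, $\Alt_7$ or $\PSL_3(2)$ for $Co_1$, $\Alt_6$ or $\Alt_5$ for $Suz$, and $\Sym_5$ for $Fi_{22}$.
In none of these groups $K$ does an element of order $s$ normalize a nontrivial $p$-subgroup, which is a contradiction.

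For $McL$, the irreducible module $P$ has order $2$ or $16$.
Order $16$ is impossible because $|C_{\Aut(L)}(x)|$ is $1500$ or $50$.
Order $2$ is impossible because the involution centralizers in $\Aut(L)$ have orders $80640$ and $15840$, which are not divisible by $25$.
\end{proof}

\section{The three-dimensional case}

We say that a pair $(G,X)$ satisfies $(*)$ if $X$ is a nonempty $G$-invariant subcomplex of $\K(\S_p(G))$, of dimension at most $3$, which is $\F_\ell$-acyclic for all primes $\ell$ dividing $|G|$.
Since $X$ is nonempty, $p$ is one of these primes.

By a \emph{simple component} of $G$ we mean a nonabelian simple subnormal subgroup.
Distinct simple components commute and intersect trivially.
If $P\leq G$ normalizes a simple component $L$, we write $\ov P$ for its image in $\Aut(L)$.

\begin{lemma}\label{detect}
Let $L$ be a simple component of $G$ and let $P\leq G$ be a $p$-subgroup normalized by a nontrivial $p'$-subgroup $R\leq L$.
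Then $P$ normalizes $L$ and $R$ normalizes $\ov P$.
Moreover, $L$ normalizes $P$ if and only if $\ov P=1$.
In particular, if $(G,X)$ satisfies $(*)$ and $R$ is a Robinson subgroup of $L$, then $X^R=X^L$.
\end{lemma}

\begin{proof}
Let $x\in P$ and $1\neq y\in R$.
If $L^x\neq L$, then $y^{-1}y^x$ is a nontrivial $p'$-element of $L\times L^x$ lying in $P$.
This is absurd, so $P$ normalizes $L$, and clearly $R$ normalizes $\ov P$.
If $L$ normalizes $P$, then $[P,L]\leq P\cap L\leq O_p(L)=1$, so $\ov P=1$.
The converse and the last claim are immediate.
\end{proof}

\begin{proposition}\label{one}
Let $(G,X)$ satisfy $(*)$ and let $L$ be a simple component of $G$.
Then $X^L$ is $\F_\ell$-acyclic for every prime $\ell$ dividing $|L|$.
\end{proposition}

\begin{proof}
Put $Z=X^L$.
For $\ell$ dividing $|L|$, the complex $Z$ is the intersection of the fixed point sets of the Sylow $\ell$-subgroups of $L$, and these are $\F_\ell$-acyclic.
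By Lemma \ref{helly}(a), it is enough to show that $Z$ is $\Q$-acyclic.

We begin with two observations.
First, if $L$ has a Robinson subgroup $R=C\times Q$, with $C$ cyclic and $Q$ of prime power order, then $Z=(X^Q)^C$ and $X^Q$ is $\Q$-acyclic.
So $\chi(Z)=1$ by Theorem \ref{smith}(c).
Second, if $P_1,\ldots,P_m$ is a $p$-system in $L$, then Lemma \ref{helly}(b) applies over $\F_p$ to the subcomplexes $X^{P_i}$.
So $\wt H_k(Z;\F_p)=0$ for $k\geq4-m$, and the same holds over $\Q$.

Now we go through the cases of Theorem \ref{cases}.
In case (i), $Z=X^R$ is $\Q$-acyclic by Theorem \ref{smith}(a).
In case (ii), $Z$ has Euler characteristic $1$ and no rational homology in positive degrees, so it is $\Q$-acyclic.
Case (iii) follows from the second observation.

\emph{Case} (iv).
We know that $\chi(Z)=1$, so we need $H_k(Z;\Q)=0$ for $k\geq1$.
For $\Delta\subseteq\Omega=\{1,\ldots,n\}$, let $X_\Delta$ be the full subcomplex of $X$ on the vertices $P$ such that $P$ normalizes $L$ and $\ov P\leq\Sym_n$ fixes $\Delta$ pointwise.
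Then $X_\Delta\cap X_{\Delta'}=X_{\Delta\cup\Delta'}$ and $X_\Omega=Z$.
If $|\Delta|$ is a positive multiple of $5$, let $Q\leq L$ be generated by disjoint $5$-cycles whose supports partition $\Delta$.
Lemmas \ref{detect} and \ref{cycle} give $X^Q\subseteq X_\Delta$.
The reverse inclusion holds because each vertex of $X_\Delta$ centralizes $Q$.
So $X_\Delta$ is $\Q$-acyclic for such $\Delta$.

Let $s\in\{1,2,3,4\}$ be the residue of $n$ modulo $5$.
As $n>15$, there are pairwise disjoint subsets $D_1,D_2,D_3,E_1,E_2,E_3$ of $\Omega$ with $|D_i|=s$ and $|E_i|=5-s$.
For $\{i,j,k\}=\{1,2,3\}$ put
\[\Delta_i=\Omega\setminus(E_i\cup D_j\cup D_k).\]
Then $|\Delta_i|=n-s-5$ and $|\Delta_i\cup\Delta_j|=n-s$ are positive multiples of $5$, while $\Delta_1\cup\Delta_2\cup\Delta_3=\Omega$.
Lemma \ref{helly}(b) with $m=3$ gives the required vanishing.

\emph{Case} (v).
By the second observation, $\wt H_*(Z;\Q)$ is concentrated in one degree, namely $-1$ if $Z$ is empty and $0$ otherwise.
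Its dimension is therefore $b=|\chi(Z)-1|$. We show that $b=0$.

Let $Q\leq L=\PSL_3(4)$ have order $5$.
It fixes exactly one point and one line of the projective plane, and these are not incident.
So $Q$ lies in exactly two proper parabolic subgroups $M_1$ and $M_2$, and it acts irreducibly on each of the groups $U_i=O_2(M_i)\cong\F_2^4$.
No involution of $\Aut(L)$ both normalizes $U_i$ and centralizes $Q$.
Indeed, such an involution would lie in $\mathrm{P\Gamma L}_3(4)$, so its centralizer in $L$ would have order $64$ or $168$.

Let $S$ be a nontrivial $2$-subgroup of $\Aut(L)$ normalized by $Q$.
If $S\cap L\neq1$, then $S\cap L=U_i$ for some $i$, by (L2) and irreducibility.
In that case $C_S(Q)=1$ by the previous paragraph, and so $S=[S,Q]=U_i$.
Thus $S$ is of exactly one of three types:
\[(1)\ S=U_1,\qquad (2)\ S=U_2,\qquad (3)\ S\cap L=1.\]
Two such subgroups, one contained in the other, have the same type.

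Let $Y_j$ be the full subcomplex of $X^Q$ on the vertices $P$ for which $\ov P$ is trivial or of type $j$.
Then $X^Q=Y_1\cup Y_2\cup Y_3$, and any two of the $Y_j$ meet exactly in $Z$.
Since $X^Q$ is $\Q$-acyclic,
\begin{equation}\label{split}
\wt H_{*-1}(Z;\Q)\cong H_*(X^Q,Z;\Q)\cong\bigoplus_{j=1}^3H_*(Y_j,Z;\Q).
\end{equation}

We claim that $Y_i=X^{U_iQ}$ for $i=1,2$.
Let $P$ be a vertex of $X^Q$ with $\ov P\neq1$.
If $\ov P=U_i$, then $U_i=[U_i,Q]=[P,Q]\leq P$, so $U_i$ normalizes $P$.
Conversely, if $U_i$ normalizes $P$, then $U_i\ov P$ is a $2$-group normalized by $Q$.
It must be of type $i$, and so $\ov P=U_i$.
This proves the claim.

Now $X^{U_i}$ is $\Q$-acyclic and $Q$ is cyclic, so $\chi(Y_i)=1$ for $i=1,2$.
Hence each of the first two summands in \eqref{split} has total dimension at least $|\chi(Y_i)-\chi(Z)|=b$.
Therefore $b\geq2b$, and $b=0$.
\end{proof}

We cannot simply repeat this argument inside $X^L$, because Proposition \ref{one} gives no control at the primes not dividing $|L|$.
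Instead we combine the components at the prime $2$.

\begin{proposition}\label{many}
Let $(G,X)$ satisfy $(*)$ and let $L_1,\ldots,L_t$ be distinct simple components of $G$, with $t\geq1$.
Then $X^{L_1\cdots L_t}$ is $\F_2$-acyclic.
\end{proposition}

\begin{proof}
We use induction on $t$.
Nonabelian simple groups have even order, so the case $t=1$ is contained in Proposition \ref{one}.
Let $t\geq2$ and $Z=X^{L_1\cdots L_t}$.

By a theorem of Guralnick \cite{Gur}, every nonabelian simple group is generated by a Sylow $2$-subgroup and an involution.
Write $L_i=\langle A_i,B_i\rangle$, where $A_i$ and $B_i$ are $2$-groups.
A proper subfamily of $A_1,B_1,\ldots,A_t,B_t$ generates a group $E\times D$, where $E$ is the product of fewer than $t$ of the $L_i$ and $D$ is a $2$-group.
Its fixed point set $(X^E)^D$ is $\F_2$-acyclic, by induction and Theorem \ref{smith}(a).
Lemma \ref{helly}(b) now gives
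\[\wt H_k(Z;\F_2)=0\qquad\text{for }k\geq4-2t.\]
This finishes the proof if $t\geq3$.
If $t=2$, it remains to show that $Z$ is nonempty.

Suppose that one of the two components, say $L_2$, has a Robinson subgroup $C\times Q$, with $C$ cyclic and $Q$ an $\ell$-group.
The complex $W=X^{L_1}$ is $\Q$-acyclic and $L_2$-invariant, and $Z=(W^C)^Q$ by Lemma \ref{detect}.
Hence $\chi(Z)\equiv\chi(W^C)=1\pmod\ell$, and $Z\neq\emptyset$.

Otherwise, by Theorem \ref{cases}, both $L_1$ and $L_2$ have a $p$-system of size at least $3$.
In particular $p$ divides both orders, so $X^{L_1}$ and $X^{L_2}$ are $\F_p$-acyclic.
The two systems together form a family with at least six members.
A proper subfamily generates either a $p$-group or the direct product of one $L_i$ with a $p$-group, so its fixed point set is $\F_p$-acyclic.
By Lemma \ref{helly}(b), $Z$ is $\F_p$-acyclic, and in particular nonempty.
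\end{proof}

\begin{theorem}\label{main}
Let $G$ be a finite group and let $X$ be a nonempty $G$-invariant subcomplex of $\K(\S_p(G))$ of dimension at most $3$.
If $X$ is $\F_\ell$-acyclic for every prime $\ell$ dividing $|G|$, then $O_p(G)\neq 1$.
\end{theorem}

\begin{proof}
Let $(G,X)$ satisfy $(*)$, with $O_p(G)=1$ and $|G|$ as small as possible.

Suppose first that $G$ has an abelian minimal normal subgroup $V$.
It is an $r$-group for some prime $r\neq p$.
The quotient map $G\to G/V$ is injective on $p$-subgroups, so it sends each chain of $\S_p(G)$ to a chain of $\S_p(G/V)$ of the same length.
Two chains with the same image are $V$-conjugate.
Indeed, their largest members are $V$-conjugate by Sylow's theorem, and a chain is determined by its largest member together with its image.
Hence the image $X'$ of $X$ is homeomorphic to $X/V$.
By Theorem \ref{smith}(b), $X'$ is $\F_\ell$-acyclic for all $\ell$ dividing $|G|$.
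So $(G/V,X')$ satisfies $(*)$, and $O_p(G/V)\neq1$ by minimality.

Let $P_0$ be a Sylow $p$-subgroup of the preimage of $O_p(G/V)$, and put $H=N_G(P_0)$.
Then $H\neq G$ because $O_p(G)=1$, and $G=HV$ by the Frattini argument.
The subgroup $H\cap V$ is normal in $G$ and proper in $V$, so $H\cap V=1$.

Put $Y=X\cap\K(\S_p(H))$.
Each chain of $X$ is $V$-conjugate to the unique chain in $H$ with the same image, and that chain belongs to $X$ by invariance.
Thus $Y\cong X'$, and $Y$ is $\F_\ell$-acyclic for all $\ell$ dividing $|G|$.

Let $N=\bigcap_{v\in V}H^v$.
This is a proper normal subgroup of $G$, and it centralizes $V$ since $N\cap V=1$.
Conversely, let $P$ be a $p$-subgroup normalized by $V$.
Then $P$ is the only Sylow $p$-subgroup of $PV$, so $P=PV\cap H^v$ for each $v\in V$, and $P\leq N$.
Therefore
\[X^V=X\cap\K(\S_p(N))=\bigcap_{v\in V}vY,\]
where $vY$ is the translate of $Y$ by $v$.
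The first description shows that $X^V$ is $\F_r$-acyclic, hence $\Q$-acyclic.
The last description and Lemma \ref{helly}(a) then show that it is $\F_\ell$-acyclic for all $\ell$ dividing $|G|$.
So $(N,X^V)$ satisfies $(*)$.
By minimality $1\neq O_p(N)\leq O_p(G)$, a contradiction.

Consequently all minimal normal subgroups of $G$ are nonabelian.
Their product $E$ is a direct product of simple components, and $C_G(E)=1$.
By Proposition \ref{many}, $X^E$ has a vertex $P$.
By Lemma \ref{detect}, $P$ centralizes each simple factor of $E$.
So $P=1$, which is the final contradiction.
\end{proof}

Since $\K(\A_p(G))$ has dimension $m_p(G)-1$, we obtain:

\begin{corollary}\label{rank4}
If $m_p(G)\leq 4$ and $O_p(G)=1$, then no $G$-invariant subcomplex of $\K(\A_p(G))$ is acyclic.
\end{corollary}

\section{Some examples}

Our first application needs no bound on the $p$-rank of $G$.
Given a set $\mathcal D$ of subgroups of order $p$, its \emph{commuting complex} has as simplices the nonempty subsets of $\mathcal D$ whose members commute pairwise.
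This complex need not be homotopy equivalent to $\K(\S_p(G))$.

\begin{corollary}
Let $\mathcal D$ be a union of conjugacy classes of subgroups of order $p$ in $G$.
Suppose that pairwise commuting members of $\mathcal D$ always generate a group of rank at most $4$.
If the commuting complex of $\mathcal D$ is acyclic, then $O_p(\langle\mathcal D\rangle)\neq1$.
\end{corollary}

\begin{proof}
Let $\mathcal E$ be the poset of subgroups generated by simplices of the commuting complex.
Consider the map $\sigma\mapsto\langle\sigma\rangle$ from the face poset of that complex to $\mathcal E$.
The preimage of $\mathcal E_{\leq E}$ is the face poset of the simplex formed by the members of $\mathcal D$ contained in $E$.
By \cite[Proposition 1.6]{Q}, the map is a homotopy equivalence.
So $\K(\mathcal E)$ is acyclic of dimension at most $3$, and Theorem \ref{main} applies to the group $\langle\mathcal D\rangle$.
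\end{proof}

The next example shows that the complexes in Theorem \ref{main} can be arbitrarily complicated, and that the conclusion cannot be strengthened to the existence of a fixed point.

\begin{example}
Let a group $H$ act on a simplicial complex $W$.
Let $M$ be the permutation $\F_pH$-module on the vertices of $W$, and put $G=M\rtimes H$.
Sending each simplex to the span of its vertices identifies the barycentric subdivision of $W$ with a $G$-invariant subcomplex $X$ of $\K(\A_p(G))$, on which $M$ acts trivially.
Thus every action on an acyclic complex of dimension at most $3$ occurs in the setting of Theorem \ref{main}.
Taking for $W$ an acyclic $2$-complex on which $H=\Alt_5$ acts without fixed points \cite{OS}, we get $X^G=\emptyset$.
\end{example}

We do not know whether Theorem \ref{main} remains true in dimension $4$ or higher.
Without any bound on the dimension, it would contain the integral form of Quillen's conjecture.

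\end{document}
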